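\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mix}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Rem}{Rem}

\title{Efficient Estimation of a Semiparametric Logit Model\\ when the Network Is Formed Strategically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network data can control for a latent trait that drives both links and outcomes. The nonparametric methods for doing so assume that links are independent given the traits, which rules out strategic interaction. This paper removes that assumption for dense networks. The value of a link may depend, through an unknown smooth function, on degrees, common friends and any other finite list of subgraph counts. The externalities may have any sign and strength, and the network may be any pairwise stable equilibrium. I prove that, with high probability, every equilibrium on $n$ agents differs in $O(n^{3/2}\log n)$ links from a smooth latent position network in which each agent has a bounded number of additional coordinates. I then construct a polynomial-time estimator of the slope of a semiparametric logit model. It is root-$n$ normal and centered at the true slope when types are continuous, and it attains the efficiency bound of a researcher who observes the latent traits. It uses no knowledge of the game. Equilibrium selection may depend arbitrarily on all traits and all link shocks. If selection may also depend on outcomes, no consistent estimator exists.
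\end{abstract}

\section{Introduction}

Traits such as ability or trust affect what people do and whom they know. Auerbach (2022) turned this source of confounding into a source of identification: agents who link in the same way can be compared as if they had the same trait. Gueyap Kounga (2023), the starting point of the present paper, carried the idea to binary outcomes.

Both papers assume that each pair decides on its link in isolation. Economic models of network formation start from the opposite premise. People value friends of friends, seek popular partners, and rely on mutual acquaintances to enforce agreements. Gueyap Kounga excludes these externalities explicitly, and notes that they would break the codegree representation behind his estimator. Inference is a second difficulty. With continuous types his estimator is centered at a pseudo-true value, and recentering it requires a bias expansion with a known exponent.

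Externalities change the statistical problem. Every link can depend on every shock, and no central limit theorem for network statistics need hold. Identical agents can occupy different equilibrium positions, so an agent's links no longer reflect her trait alone. The equilibrium can also be chosen after the shocks are seen. Any argument that conditions on the equilibrium and then treats the links as independent is therefore invalid.

This paper shows that the network remains a valid control, and that using it in place of the traits costs nothing asymptotically. There are three results.

First, Theorem \ref{t1} describes all equilibria at once. A list of only $n^{O(n)}$ matrices of link probabilities can be drawn up before the shocks are realized, such that every pairwise stable network is close to the independent-link network that one of them generates from the same shocks. The error is of order $n^{-1/2}\log n$, within a logarithm of the sampling error in a single agent's degree.

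Second, Theorem \ref{t2} shows that strategic interaction adds only finitely many dimensions of heterogeneity. Each equilibrium is close to a smooth latent position network. An agent's position consists of her trait and a vector that records her equilibrium role. The length of that vector is bounded independently of $n$ and of the equilibrium.

Third, Theorem \ref{t3}, the main result, gives efficient inference on the slope. The estimator is a logit regression on the covariates and on group-specific principal components of the network, followed by one scoring step. The researcher need not know the preferences, the relevant subgraphs, the dimension of the trait, or the selection rule.

The scope has limits. As in the two papers above, the network is dense. I assume more smoothness than they do, and a quantitative form of their identifying restriction. The results are asymptotic, and no simulations or application are reported.

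Section \ref{s2} discusses earlier work. Section \ref{s3} states the model and the results, and Section \ref{s4} concludes. All proofs are in the Appendix.

\paragraph{Notation} The symbol $\av$ denotes an average over indices in $\{1,\dots,n\}$. For $a,b\in\R^n$, put $\langle a,b\rangle=\av_i a_ib_i$ and $\|a\|^2=\langle a,a\rangle$. Vectors of fixed dimension have Euclidean norm $|\cdot|$. For an $n\times n$ matrix $A$ with rows $A_i$, let
\[
\|A\|_2^2=\av_{ij}A_{ij}^2,\qquad
\|A\|_{\op}=\sup_{\|a\|,\|b\|\le1}\av_{ij}a_iA_{ij}b_j,\qquad
\mix{A}^2=\av_i\big(\av_j|A_{ij}|\big)^2 .
\]
A \emph{probability matrix} is a symmetric matrix with entries in $[0,1]$. A function is \emph{smooth} if it and its derivatives of every order are bounded. Throughout, $\tau=n^{-1/2}\log n$.

\section{Literature Review}\label{s2}

The closest papers are Auerbach (2022) and Gueyap Kounga (2023). Related uses of links to control for latent traits appear in Johnsson and Moon (2021), Starck (2025), Zeleneev (2026) and, for panels, Gueyap Kounga (2026). In all of these, links are conditionally independent. Badev (2021) allows strategic links within a parametric joint model of links and behavior. Leung and Loupos (2022) leave link formation general but assume unconfoundedness given the observed network and covariates. Here the validity of the network as a control is derived from preferences.

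A separate literature studies the formation game itself. De Paula, Richards-Shubik and Tamer (2018) and Sheng (2020) partially identify preferences. Pelican and Graham (2020) test for strategic interaction, and Gao, Li and Xu (2026) obtain identifying restrictions, in both cases with unobserved degree heterogeneity. Gao and Li (2026) give finite-sample inference from one network. Leung and Moon (2019) prove central limit theorems for sparse networks under restrictions on interaction strength and on selection. These papers concern link preferences or network moments. In the present paper preferences are an infinite-dimensional nuisance parameter and are never estimated.

The nearest analogues of Theorem \ref{t1} concern exponential random graphs, which arise as stationary laws of certain potential games (Mele, 2017). Chatterjee and Diaconis (2013) describe their graph limits. Eldan and Gross (2018) approximate them by mixtures of independent-link graphs that nearly solve a fixed point equation, with error $O(n^{-1/8})$ per pair. They also approximate the mixture components by block models whose size grows with the accuracy. Those results describe one Gibbs measure. Theorems \ref{t1} and \ref{t2} describe the whole equilibrium set of a game that need not have a potential.

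Several ideas in the proofs are borrowed. The coarse block approximation is a variant of weak regularity (Frieze and Kannan, 1999). The reduction to finitely many coordinates is a Lyapunov--Schmidt argument, in the spirit of the determining modes of Foias and Prodi (1967). Comparing rows through inner products with other rows follows Zhang, Levina and Zhu (2017) and Auerbach (2022). The estimator combines grouping (Bonhomme, Lamadon and Manresa, 2022), kernel principal components (Sch\"olkopf, Smola and M\"uller, 1998), and the efficient score of the partially linear logit model (Severini and Staniswalis, 1994).

\section{Model}\label{s3}

Agent $i\in\{1,\dots,n\}$ has covariates $X_i\in\R^k$, a binary outcome $y_i$, and an unobserved type $\omega_i\in[0,1]^d$ with an arbitrary law $\mu$. The researcher observes the covariates, the outcomes, and one symmetric adjacency matrix $D$ with zero diagonal.

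Externalities operate through a finite set $\HH$ of \emph{motifs}. A motif $H$ is a simple graph on vertices $1,\dots,q$ in which the \emph{roots} $1$ and $2$ are not adjacent. Each other vertex $p$ carries a weight vector $g^{H,p}\in[0,1]^n$. For a probability matrix $A$, define
\begin{equation}\label{motif}
S^H(A)_{ij}=\av_{x_3,\dots,x_q}\ \prod_{p\ge3}g^{H,p}_{x_p}\prod_{\{p,p'\}\in E(H)}A_{x_px_{p'}},\qquad x_1=i,\ x_2=j .
\end{equation}
Write $S=(S^H)_{H\in\HH}$ and
\[
\Phi(A)_{ij}=f\big(\omega_i,\omega_j,S(A)_{ij}\big).
\]
The set $\HH$ is closed under exchanging the two roots, with the weights unchanged. The function $f$ is invariant when the two types and the two roots are exchanged together, so $\Phi(A)$ is symmetric. None of $f$, $\HH$ and $g$ is known. The weights may depend on the types and on $D$ itself; for example, friends may be weighted by their centrality.

The joint surplus of link $ij$ is $\Phi(D)_{ij}-\eta_{ij}$, where $\eta_{ij}=\eta_{ji}$ is a shock. Call $D$ \emph{stable} if, for all $i\ne j$,
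\begin{equation}\label{stable}
D_{ij}=1\ \text{ whenever }\ \Phi(D)_{ij}-\eta_{ij}>\tau,\qquad
D_{ij}=0\ \text{ whenever }\ \Phi(D)_{ij}-\eta_{ij}<-\tau .
\end{equation}
Pairwise stability with transfers (Bloch and Jackson, 2006) is the same condition with $\tau$ replaced by zero, so every such network is stable. The margin also covers counts that use distinct vertices or omit the link $ij$, since these differ from \eqref{motif} by $O(1/n)$. When $f$ ignores its last argument, the model includes the link model of Auerbach (2022) and Gueyap Kounga (2023).

The outcome is
\begin{equation}\label{outcome}
y_i=\one\{X_i'\beta+\lambda(\omega_i,s_i)\ge\varepsilon_i\},\qquad s_i=\av_jS(D)_{ij},
\end{equation}
with $\lambda$ unknown. The leading case is $\lambda(\omega_i,s_i)=\lambda(\omega_i)$. The second argument lets the agent's equilibrium position, such as her degree or the composition of her friends, affect the outcome as well.

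\begin{example}[Popularity and transitivity]\label{ex1}
Let $S(D)_{ij}$ consist of $\av_lD_{il}$, $\av_lD_{jl}$ and $\av_lD_{il}D_{jl}$. Let $f(u,v,s)=F(h(u,v)+\gamma's)$, where $F$ is the logistic distribution function and $\gamma_1=\gamma_2$. The choice $h(u,v)=u+v$ gives degree heterogeneity, and $h(u,v)=-(u-v)^2$ gives homophily. The size and sign of the coefficients are unrestricted.
\end{example}

\begin{example}[Self-sustaining communities]\label{ex2}
Let every type be $0$, let $s$ be the share of common friends, and let $f(u,v,s)=F(u+v+\chi(s))$. Here $\chi$ is smooth, equal to $\log3$ near $5/16$ and to $-\log 3$ near $3/16$. Split the agents, independently of the shocks, into two groups of size $n/2+o(n)$. Link two agents in the same group if $\eta_{ij}\le3/4$, and two agents in different groups if $\eta_{ij}\le1/4$. By Hoeffding's inequality, the shares of common friends converge uniformly to $5/16$ within groups and to $3/16$ across groups. The network is therefore exactly pairwise stable with probability tending to one. It has two communities although all agents are identical, and any balanced split can be sustained.
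\end{example}

\subsection{Identification}

\begin{assumption}[Sampling and preferences]\label{a1}
(i) The vectors $(X_i,\omega_i,\varepsilon_i)$ are i.i.d., $X_i$ is bounded, and $\varepsilon_i$ has distribution $F$ and is independent of $(X_i,\omega_i)$. (ii) The shocks $(\eta_{ij})_{i<j}$ are i.i.d.\ uniform on $[0,1]$ and independent of these vectors. (iii) The function $f$ is smooth on $\R^{2d}\times\R^{\HH}$ and maps $[0,1]^{2d}\times\R^\HH$ into $[0,1]$. (iv) $D$ is stable with probability tending to one.
\end{assumption}

Part (iv) can be met for every $f$. If the weights are functions of the types, stable networks exist with probability tending to one (Appendix A.6).

For a probability matrix $Q$, define
\[
D^Q_{ij}=\one\{\eta_{ij}\le Q_{ij}\}\quad(i\ne j),\qquad D^Q_{ii}=Q_{ii},\qquad E^Q=D^Q-Q .
\]
Off the diagonal, $D^Q$ is the independent-link network that $Q$ generates from the actual shocks.

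\begin{theorem}[All equilibria]\label{t1}
Let Assumption \ref{a1}(ii)--(iii) hold, and condition on the types. There is a constant $C$, depending only on $(d,f,\HH)$, with the following property for all large $n$. Some set $\mathcal Q$ of at most $n^{Cn}$ probability matrices, determined by the types, is such that, with probability at least $1-e^{-n}$, for every choice of weights and every stable $D$ there is $Q\in\mathcal Q$ with
\[
\mix{D-D^Q}+\|E^Q\|_{\op}+\mix{Q-\Phi(Q)}\le C\tau .
\]
\end{theorem}

The proof uses only Lipschitz continuity of $f$. No contraction condition is imposed, because the feedback among links splits into two parts. The part that can be strong is determined by a bounded number of statistics per agent, and all their possible values can be enumerated. The remainder is weak. The main work is to show that it stays weak when the equilibrium is chosen to exploit the pairs that are nearly indifferent.

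To learn types from links, types must matter for linking.

\begin{assumption}[Types affect preferences]\label{a2}
For some $c>0$ and all $u,u'\in[0,1]^d$,
\[
\int\inf_{s\in[0,1]^\HH}\big(f(u,v,s)-f(u',v,s)\big)^2\,d\mu(v)\ge c\,|u-u'|^2 .
\]
\end{assumption}

The condition compares two types in the \emph{same} network position. It restricts preferences and not equilibria. Without externalities it says that distinct types have distinct link functions, quantitatively. In Example \ref{ex1} it holds for every $\gamma$, provided in the homophily case that $\mu$ is not a point mass.

\begin{theorem}[Latent position representation]\label{t2}
Let Assumption \ref{a1}(i)--(iii) hold. There are constants $K_0,C,C^{(1)},C^{(2)},\dots$, independent of $n$, such that the following holds for large $n$ with probability at least $1-2e^{-n}$.

(i) For every choice of weights and every stable $D$, there are $K\le K_0$, positions $t_i=(\omega_i,\zeta_i)$ in $\mathcal T=[0,1]^d\times\{z\in\R^K:|z|\le1\}$, and a symmetric function $W:\mathcal T^2\to[0,1]$ whose derivatives of order $p$ are bounded by $C^{(p)}$, such that the matrix $W_{ij}=W(t_i,t_j)$ satisfies
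\[
\mix{D-D^W}+\|E^W\|_{\op}\le C\tau .
\]
In particular, $D$ and $D^W$ differ in at most $Cn^{3/2}\log n$ links.

(ii) If Assumption \ref{a2} also holds, then outside a further event of vanishing probability, each such representation satisfies
\[
|\omega_i-\omega_j|\le C\big(\|W_i-W_j\|+r_i+r_j+\tau\big)\quad\text{for all }i,j,
\]
for some nonnegative vector $r$ with $\|r\|\le C\tau$.
\end{theorem}

Example \ref{ex2} shows that the coordinates $\zeta_i$ cannot be dropped: agents with the same type need not link alike. Part (ii) shows that the converse survives. Agents who link alike have nearly the same type, and this is the direction a control variable requires.

The remaining issue is that equilibrium roles could carry information about outcomes.

\begin{assumption}[Selection]\label{a3}
Given $(\omega_i)_{i\le n}$, the pair $(D,g)$ is independent of $(X_i,\varepsilon_i)_{i\le n}$.
\end{assumption}

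Selection may thus be any function of all types, all link shocks and an independent randomization device. It may change with $n$. Theorem \ref{t3}(i) below also allows dependence on the covariates. Dependence on outcomes cannot be allowed.

\begin{proposition}\label{p1}
There are two models that satisfy Assumptions \ref{a1} and \ref{a2} and Assumption \ref{a4} below, have different slopes, and generate laws of $(y,X,D)$ whose total variation distance tends to zero. One satisfies Assumption \ref{a3}. In the other, selection depends on $(y,X)$.
\end{proposition}

\subsection{Estimation}

Let $\Gamma_{ij}=\langle D_i,D_j\rangle$ be the codegree matrix, and let $\exp[\Gamma]$ be its entrywise exponential. Set
\[
J_1=\lceil n^{1/10}\rceil,\qquad N=\lceil n^{1/8}\rceil,\qquad J_2=\lceil n^{1/3}\rceil,\qquad M_n=\log\log n .
\]
These values are convenient for the proof and are not tuned for finite samples. Ties below are broken by a fixed rule.

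\begin{enumerate}
\item \emph{Groups.} Let $z_i$ be the projection of $D_i$ on the leading $J_1$ eigenvectors of $\Gamma$. Choose $N$ centers among the $z_i$, each as far as possible from those already chosen (Gonzalez, 1985). Assign each agent to the nearest center.

\item \emph{Controls.} Let $V\subset\R^n$ be spanned by the entrywise products of a group indicator and one of the leading $J_2$ eigenvectors of $\exp[\Gamma]$. Put $V_M=\{l\in V:\|l\|_\infty\le M_n\}$.

\item \emph{Logit.} Let $(\tilde\beta,\hat\lambda)$ maximize the logit likelihood with index $X_i'b+l_i$ over $|b|\le M_n$ and $l\in V_M$. Put $\hat\vartheta_i=X_i'\tilde\beta+\hat\lambda_i$ and $\hat\nu_i=F'(\hat\vartheta_i)$.

\item \emph{Scoring step.} Fit each column of $X$ by least squares over $V_M$ with weights $\hat\nu_i$, and call the fitted values $\hat m_i\in\R^k$. Set
\begin{align*}
\hat I&=\av_i\hat\nu_i(X_i-\hat m_i)(X_i-\hat m_i)',\\
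\hat\beta&=\tilde\beta+\hat I^{-1}\av_i(X_i-\hat m_i)\big(y_i-F(\hat\vartheta_i)\big).
\end{align*}
\end{enumerate}

The computation consists of two eigendecompositions, a greedy pass and $k+1$ convex programs. Within a group, the type is nearly a polynomial in a few unknown weighted averages of the agent's links. The eigenvectors of $\exp[\Gamma]$ approximate all such polynomials at once, so those averages never have to be found.

\subsection{Consistency and Asymptotic Normality}

Define
\[
m(u,s)=\frac{\E[F'(X_i'\beta+\lambda(u,s))X_i\mid\omega_i=u]}{\E[F'(X_i'\beta+\lambda(u,s))\mid\omega_i=u]} .
\]

\begin{assumption}[Rank and smoothness]\label{a4}
The matrix $\E\Var(X_i\mid\omega_i)$ is positive definite. The functions $\lambda$ and $m$ have smooth versions on $\R^d\times\R^\HH$.
\end{assumption}

The condition on $m$ holds if $\lambda$ is smooth and the conditional density of $X_i$, with respect to a fixed finite measure, is smooth in the type uniformly in $x$. As in the earlier papers, a characteristic that enters link preferences is part of $\omega_i$, and its effect on the outcome is absorbed in $\lambda$.

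Let $\mathcal G$ be the $\sigma$-field generated by the types, $D$ and $g$. Write $\vartheta_i=X_i'\beta+\lambda(\omega_i,s_i)$, $\nu_i=F'(\vartheta_i)$, $m_i=m(\omega_i,s_i)$, and
\[
I_n=\av_i\E\big[\nu_i(X_i-m_i)(X_i-m_i)'\mid\mathcal G\big].
\]

\begin{theorem}[Efficient inference]\label{t3}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a4} hold.

(i) Suppose only that $(\varepsilon_i)_{i\le n}$ is independent of $(X,\omega,D,g)$. Let $\hat\sigma^2$ be the smallest eigenvalue of the sample second moment matrix of the least squares residuals of $X$ on $V$. Then $\hat\sigma\,|\tilde\beta-\beta|=o_p(n^{-1/4})$.

(ii) Under Assumption \ref{a3}, the eigenvalues of $I_n$ lie in a fixed compact subset of $(0,\infty)$ with probability tending to one, $\hat I-I_n\to_p0$, and
\begin{equation}\label{linear}
\hat\beta-\beta=I_n^{-1}\av_i(X_i-m_i)\big(y_i-F(\vartheta_i)\big)+O_p\big(n^{-13/24}(\log n)^C\big).
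\end{equation}
Consequently $\sqrt n\,\hat I^{1/2}(\hat\beta-\beta)$ converges in distribution to a standard normal vector.

(iii) If in addition $\lambda$ depends only on the type, then $I_n\to_pI=\E[\nu_i(X_i-m_i)(X_i-m_i)']$. The limiting variance $I^{-1}$ is the semiparametric efficiency bound of the experiment in which the types are observed along with $(y,X,D)$.
\end{theorem}

Part (ii) holds along every sequence of selection rules that satisfies the assumptions, and the network need not converge to any limit. The normal approximation comes from the covariates and outcome shocks, conditionally on the network. The network only has to supply controls that are accurate to $o(n^{-1/4})$, and Theorems \ref{t1} and \ref{t2} deliver this in every equilibrium. For the same reason, the standard errors need no adjustment for network dependence.

\section{Conclusion}\label{s4}

In a dense network, conditional independence of links is not needed to control for latent traits. Strategic interaction adds a bounded number of latent coordinates, and links reveal them together with the traits. A logit with suitable network controls then performs, to first order, as well as if the traits were observed. The restriction that matters is that equilibrium selection does not respond to outcome shocks.

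Sparse networks and nontransferable utility are not covered. The proofs use finitely many derivatives, but the number grows with the strength of the externalities, and I have not determined the least smoothness required.

\section{Appendix}

Throughout, $n$ is large. Constants $c,C$ never depend on $n$, the realized types, the weights or the equilibrium. Constants written $C_0$ depend only on $d$, $\HH$ and the Lipschitz constant of $f$. Their values may change from line to line.

\subsection*{A.1 Auxiliary lemmas}

Besides the inequalities of Hoeffding and McDiarmid, I use three published results. In these three statements, matrix norms are unnormalized.

\begin{itemize}
\item \emph{Hanson--Wright} (Rudelson and Vershynin, 2013). Let $\xi$ have independent centered entries in $[-1,1]$, and let $A$ be symmetric with zero diagonal, Frobenius norm $a$ and spectral norm $b$. Then $\PP(|\xi'A\xi|>t)\le2\exp\{-c\min(t^2/a^2,t/b)\}$.

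\item \emph{Contraction} (Ledoux and Talagrand, 1991, Theorem 4.12). If $\psi_l$ is $L_l$-Lipschitz, $\psi_l(0)=0$, and the $\sigma_l$ are independent random signs, then $\E\sup_t|\sum_l\sigma_l\psi_l(t_l)|\le2\E\sup_t|\sum_l\sigma_lL_lt_l|$ over any bounded set of vectors $t$.

\item \emph{Matrix Bernstein} (Tropp, 2015, Theorem 6.1.1). An $n\times n$ matrix with independent centered entries, of variance at most $v$ and absolute value at most $b$, has expected spectral norm at most $C(\sqrt{vn\log n}+b\log n)$.
\end{itemize}

A \emph{motif expression} is a matrix of the form \eqref{motif} in which different edges may carry different symmetric matrices, all with entries in $[-1,1]$. The \emph{row means} of a matrix $R$ are the numbers $\av_j|R_{ij}|$.

\begin{lemma}[Counting]\label{count}
Let $Y$ be a motif expression in which edge $e$ carries $R$.

(a) $\mix Y\le\min(\|R\|_{\op},\mix R)$. If $e$ contains no root, then $\max_{ij}|Y_{ij}|\le\|R\|_{\op}$.

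(b) If another edge $e'$ carries $R'$, and all row means of $R'$ are at most $\kappa$, then $\mix Y\le\kappa\mix R$.

(c) If another edge carries $R'$, and the row means of $R$ and $R'$ are at most $\kappa$ outside a set $Z$ of rows, then $\av_j|Y_{ij}|\le\kappa^2+4|Z|/n$ for $i\notin Z$.
\end{lemma}

\begin{proof}
Let $\phi$ be the vector of row means of $R$.

(a) Write $\mix Y=\av_{ij}w_i\sigma_{ij}Y_{ij}$, with $\|w\|\le1$ and signs $\sigma_{ij}$. Fix all vertices except the endpoints of $e$. Since the roots are not adjacent, no factor other than $R$ involves both endpoints. The remaining average is thus a bilinear form in $R$. It is at most $\|R\|_{\op}$ if $1\in e$, and at most $|w_i|\|R\|_{\op}$ otherwise. This proves the first bound, and the same argument gives the entrywise bound. Discarding all other factors shows that $\av_j|Y_{ij}|$ is at most $\phi_i$ if $1\in e$, and at most $\av_l\phi_l$ otherwise.

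(b) Discard all factors except $|R|$ and $|R'|$. If $e'$ has an endpoint outside $e\cup\{1\}$, average over it first. Otherwise $e'=\{1,p\}$ with $p\in e$ and $1\notin e$. Then $\av_j|Y_{ij}|\le\av_l|R'_{il}|\phi_l$, and Schur's test applies.

(c) Two distinct edges form a forest, so they can be removed one at a time by averaging over a leaf other than vertex $1$. Each removal gives a factor $\kappa$ if the other endpoint is outside $Z$. The assignments that place some endpoint in $Z$ have total weight at most $4|Z|/n$.
\end{proof}

\begin{lemma}[Concentration]\label{conc}
Fix a probability matrix $Q$ and let $E=E^Q$.

(a) $\PP(\|E\|_{\op}>\tau)\le e^{-cn\log^2n}$.

(b) Fix $A\ge1$ and a set $\mathcal C\subset[-1,1]^n$ with at most $n^A$ elements. With probability at least $1-n^{-An}$, the vector $a_i=\max_{c\in\mathcal C}|\langle E_i,c\rangle|$ has $\|a\|\le\tau$, and fewer than $n$ pairs $i<j$ satisfy
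\[
\max_{c\in\mathcal C}|\av_lE_{il}E_{jl}c_l|>C_A\tau .
\]
\end{lemma}

\begin{proof}
For vectors $b,c^{(1)},\dots,c^{(n)}$ of norm at most one, Hoeffding's inequality gives
\[
\PP\big(|\av_ib_i\langle E_i,c^{(i)}\rangle|>\tau/2\big)\le2e^{-n^2\tau^2/4}.
\]
The unit sphere has a $1/4$-net with at most $9^n$ points. A union bound over two such nets proves (a). A union bound over one net and the $n^{An}$ choices of $c^{(i)}\in\mathcal C$ proves the bound on $\|a\|$.

For the last claim, fix a set $\mathcal J$ of $n$ pairs and vectors $c^{ij}\in\pm\mathcal C$. Consider
\[
Y=\sum_{ij\in\mathcal J}\sum_lc^{ij}_lE_{il}E_{jl}.
\]
This is a quadratic form with zero diagonal in the independent entries of $E$. Each monomial determines $(\{i,j\},l)$, so the squared Frobenius norm is at most $n^2$. By Cauchy--Schwarz, $|Y|\le\sqrt n\sum_{i,l}E_{il}^2$ for all real values of the entries, so the spectral norm is at most $2\sqrt n$. Hanson--Wright gives $\PP(Y>C_An^2\tau)\le2e^{-cC_An\log n}$ for $C_A\ge1$. There are at most $(2n^{A+2})^n$ choices of $\mathcal J$ and the vectors, so a large $C_A$ suffices.
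\end{proof}

The next lemma bounds the number of links that a perturbation of the surpluses can switch, even if the perturbation is chosen after the shocks.

\begin{lemma}[Marginal links]\label{flip}
Fix a probability matrix $Q$, a vector $w\in[\tau,3]^n$ and $M\ge1$. Put $\rho_{ij}=|\eta_{ij}-Q_{ij}|$ and $\rho_{ii}=\infty$. Let $\mathcal D$ be the set of matrices $\Delta$ such that
\begin{equation}\label{nuclear}
|\av_{ij}\sqrt{w_i}\,G_{ij}\Delta_{ij}|\le M\|w\|\,\|G\|_{\op}\quad\text{for every matrix }G .
\end{equation}
With probability at least $1-e^{-cn\log^2n}$,
\begin{align}
\av_{ij}w_i\one\{\rho_{ij}\le w_i/8\}&\le\|w\|^2/4+\tau\|w\|,\label{f1}\\
\av_{ij}w_i\one\{w_i/8<\rho_{ij}\le|\Delta_{ij}|\}&\le4\|w\|\,\mix\Delta+CM\tau\|w\|\quad\text{for all }\Delta\in\mathcal D.\label{f2}
\end{align}
\end{lemma}

\begin{proof}
The density of $\rho_{ij}$ is at most $2$, so \eqref{f1} follows from Hoeffding's inequality. For \eqref{f2}, put
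\[
\psi_{ij}(x)=w_i\one\{\rho_{ij}>w_i/8\}\min\big\{1,(2|x|/\rho_{ij}-1)_+\big\}.
\]
Then $\psi_{ij}(\Delta_{ij})$ dominates the summand in \eqref{f2}, and $\E\psi_{ij}(x)\le4w_i|x|$. It remains to bound
\[
Y=\sup_{\Delta\in\mathcal D}\av_{ij}\big(\psi_{ij}(\Delta_{ij})-\E\psi_{ij}(\Delta_{ij})\big).
\]
Treat the pairs with $i<j$ and those with $i>j$ separately, so that the summands are independent. Symmetrization, contraction and \eqref{nuclear} bound the expectation of each part by $8M\|w\|\,\E\|G\|_{\op}$. Here
\[
G_{ij}=\sigma_{ij}\sqrt{w_i}\,\one\{\rho_{ij}>w_i/8\}/\rho_{ij}
\]
on the relevant triangle, and $G_{ij}=0$ elsewhere. We have $\E G_{ij}^2\le2w_i\int_{w_i/8}^\infty x^{-2}dx=16$ and $|G_{ij}|\le8n^{1/4}$. Matrix Bernstein gives $\E\|G\|_{\op}\le C\tau$. Changing $\eta_{ij}$ changes $Y$ by at most $(w_i+w_j)/n^2$. McDiarmid's inequality therefore gives $\PP(Y>\E Y+\tau\|w\|)\le e^{-cn^2\tau^2}$.
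\end{proof}

\begin{lemma}[Coarse blocks]\label{blocks}
For each $\theta\in(0,1)$ there are a constant $K_\theta$ and a set $\mathcal B$ of at most $e^{K_\theta n}$ probability matrices, each constant on the blocks of a partition into at most $K_\theta$ classes, with the following property. For all weights and all probability matrices $A$, there is $B\in\mathcal B$ such that every row mean of $\Phi(A)-B$ is at most $\theta^2$.
\end{lemma}

\begin{proof}
Put $P=\Phi(A)$ and $\delta=\theta^4/16$. Separating the edges at root $2$ from the other factors gives
\begin{equation}\label{factor}
S^H(A)_{ij}=\av_xa_i(x)b_j(x),\qquad x=(x_3,\dots,x_q),\quad |a_i|,|b_j|\le1 .
\end{equation}
The rows of $S^H(A)$ thus lie in the image of the unit ball under an operator of Hilbert--Schmidt norm at most one. Such an operator has at most $\epsilon^{-2}$ singular values above $\epsilon$. Hence the covering numbers of this image are bounded independently of $n$ and $A$. Since $f$ is Lipschitz, the agents can be partitioned into boundedly many classes, within each of which $\|P_i-P_{i'}\|\le\delta$.

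Let $\Pi$ average over classes, and put $P'=\Pi P$ and $P''=\Pi P\Pi$. Every row of $P-P'$ has norm at most $\delta$. By symmetry $\|P-P\Pi\|_2\le\delta$, so $\|P'-P''\|_2\le\delta$. Call a class bad if its common row in $P'-P''$ has norm above $\sqrt\delta$. At most $\delta n$ agents are in bad classes.

Define $B_{ij}=P''_{ij}$ if both agents are in good classes, $B_{ij}=B_{ji}=P'_{ij}$ if only $i$ is in a bad class, and $B_{ij}=0$ if both are. Round the entries down to multiples of $\delta$. Every row mean of $P-B$ is then at most $3\delta+\sqrt\delta\le\theta^2$. Row $i$ of $B$ is determined by the class of $i$ and by one rounded number for each bad class. So $B$ has boundedly many distinct rows. Let $\mathcal B$ contain all probability matrices on this grid with at most that many distinct rows.
\end{proof}

\subsection*{A.2 Proof of Theorem \ref{t1}}

Round the weights to multiples of $1/n$. This changes $\Phi$ by $O(1/n)$ entrywise, so a stable network satisfies \eqref{stable} for the rounded weights with margin $2\tau$. Fix a small $\theta>0$. Each smallness requirement below has the form $C_0\theta\le1$, and the constants $C_0$ do not depend on $\theta$. Constants $C$ may.

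\medskip\noindent\textbf{Step 1 (the list).}
Fix rounded weights and $B\in\mathcal B$. Substitute $A=B+(A-B)$ on each edge in \eqref{motif} to obtain
\[
S(A)=\Lin(A)+\Rem(A-B).
\]
Here $\Lin$ collects the terms with at most one factor $A-B$, and $\Rem$ collects the others. Since $B$ is constant on blocks, $\Lin(A)$ is determined by the numbers $\langle(A-B)_i,g^{H,p}\one_{\mathcal P}\rangle$, where $\mathcal P$ ranges over the classes of $B$. There are at most $Cn$ such numbers, and the dependence on them is $C$-Lipschitz in the supremum norm. The range of $\Lin$ over probability matrices therefore contains an entrywise $1/n$-net with at most $n^{Cn}$ points.

A \emph{record} is a tuple $(g,B,L,Z)$ in which $L$ belongs to this net, $Z$ is a set of at most $C_1n\tau^2$ agents, and
\begin{equation}\label{record}
\av_j|f(\omega_i,\omega_j,L_{ij})-B_{ij}|\le\theta/2\qquad(i\notin Z).
\end{equation}
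The constant $C_1$ is fixed in Step 2. There are at most $n^{Cn}$ records.

Given a record, let $\mathcal K$ be the set of probability matrices $Q$ such that the row means of $Q-B$ are at most $\theta$ outside $Z$. This set is nonempty, compact and convex. For $Q\in\mathcal K$, Lemma \ref{count}(c) bounds the row means of $\Rem(Q-B)$ outside $Z$ by $C_0(\theta^2+4|Z|/n)$. With \eqref{record}, this shows that the right side of
\begin{equation}\label{fixed}
Q_{ij}=f\big(\omega_i,\omega_j,L_{ij}+\Rem(Q-B)_{ij}\big)
\end{equation}
maps $\mathcal K$ into itself. Symmetry is preserved because $L$ is in the range of $\Lin$. By Brouwer's theorem, \eqref{fixed} has a solution in $\mathcal K$. Choose one for each record, and let $\mathcal Q$ be the resulting list. It does not depend on the shocks.

We work on the following event.
\begin{itemize}
\item The bound in Lemma \ref{conc}(a) holds for each $Q\in\mathcal Q$, each $B\in\mathcal B$, and the matrices $B^\pm$ obtained by truncating $B\pm2\theta$ to $[0,1]$.
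\item For each record, the conclusion of Lemma \ref{conc}(b) holds. Here $\mathcal C$ consists of the entrywise products of a weight vector with at most $q$ rows of $B$ or $Q-B$, and $q$ is the largest motif size.
\item For each record and each $w\in[\tau,3]^n$ with entries in $n^{-1}\mathbb Z$, the conclusion of Lemma \ref{flip} holds, with the constant $M$ fixed in Step 4.
\end{itemize}
If $A$ in Lemma \ref{conc}(b) is large enough, a union bound gives this event probability at least $1-e^{-n}$. The rest of the proof is deterministic.

\medskip\noindent\textbf{Step 2 (every stable network has a record).}
Let $D$ be stable, and take $B$ from Lemma \ref{blocks} applied to $D$. For any probability matrix $Q$ and $i\ne j$, stability gives
\begin{equation}\label{switch}
D_{ij}\ne D^Q_{ij}\quad\Longrightarrow\quad|\eta_{ij}-Q_{ij}|\le|\Phi(D)_{ij}-Q_{ij}|+2\tau .
\end{equation}
So $D_{ij}\ne D^B_{ij}$ requires $|\Phi(D)_{ij}-B_{ij}|>\theta$ or $|\eta_{ij}-B_{ij}|<2\theta$. The first case covers at most a fraction $\theta$ of any row. The indicator of the second is almost surely $D^{B^+}_{ij}-D^{B^-}_{ij}$. Its mean in row $i$ is at most $4\theta+|\av_j(E^{B^+}-E^{B^-})_{ij}|$, and the last term has norm at most $2\tau$ as a vector in $i$. Hence the row means of $D-D^B$ are at most $7\theta$, apart from at most $Cn\tau^2$ rows.

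The part of a bounded matrix lying in $Cn\tau^2$ rows and the corresponding columns has operator norm at most $C\tau$. Adding that part of $D-D^B$ to $E^B$ gives
\begin{equation}\label{split}
D-B=R'+R'',\qquad\|R'\|_{\op}\le C\tau,\qquad\max_i\av_j|R''_{ij}|\le7\theta,
\end{equation}
with $R'$ and $R''$ symmetric and bounded by one.

Insert \eqref{split} on two edges in each term of $\Rem(D-B)$. The terms containing $R'$ have $\mix\cdot\le C\tau$ by Lemma \ref{count}(a). The others have row means at most $49\theta^2$ by Lemma \ref{count}(c). So the row means of $\Rem(D-B)$ are at most $C_0\theta^2$ outside a set $Z$ of size at most $C_1n\tau^2$. This fixes $C_1$ in terms of $\theta$ and $C_0$.

Choose $L$ in the net within $1/n$ of $\Lin(D)$. The left side of \eqref{record} is at most $C_0\theta^2\le\theta/2$, so $(g,B,L,Z)$ is a record. Let $Q$ be its matrix, and put
\[
E=E^Q,\qquad U=D-D^Q,\qquad\phi_i=\av_j|U_{ij}| .
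\]
Since $Q\in\mathcal K$, the matrix $D^Q-B=E+(Q-B)$ also has a decomposition of the form \eqref{split}.

\medskip\noindent\textbf{Step 3 (the remaining feedback).}
Define
\[
\Delta^H=\Rem^H(D-B)-\Rem^H(D^Q-B),\qquad\Upsilon^H=\Rem^H(D^Q-B)-\Rem^H(Q-B).
\]
By \eqref{fixed},
\begin{equation}\label{gap}
|\Phi(D)_{ij}-Q_{ij}|\le C_0\Big(n^{-1}+\sum_H|\Delta^H_{ij}|+\sum_H|\Upsilon^H_{ij}|\Big).
\end{equation}
Telescoping writes $\Delta^H$ as a sum of at most $C_0$ motif expressions. Each has $U$ on one edge, and $D-B$ or $D^Q-B$ on another. Split the latter by \eqref{split} and apply Lemma \ref{count}(a)--(b):
\begin{equation}\label{weak}
\mix{\Delta^H}\le C_0\theta\|\phi\|+C\tau .
\end{equation}

The matrix $\Upsilon^H$ is a sum of motif expressions with $E$ on at least one edge, and $B$ or $Q-B$ on the others. If $E$ is on an edge with no root, every entry is at most $\tau$ in absolute value. Otherwise, choose a vertex $p$ joined to a root by an edge carrying $E$, and average over $x_p$ first. The result is $\langle E_i,c\rangle$, $\langle E_j,c\rangle$ or $\av_lE_{il}E_{jl}c_l$, for some $c\in\mathcal C$. By Lemma \ref{conc}(b),
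\[
|\Upsilon^H_{ij}|\le C(\tau+a_i+a_j),\qquad\|a\|\le\tau,
\]
outside an exceptional set of at most $3n$ ordered pairs that includes the diagonal.

Put $\Delta^0_{ij}=C(\tau+a_i+a_j)$. By \eqref{switch} and \eqref{gap}, every nonexceptional pair with $U_{ij}\ne0$ has $\rho_{ij}\le|\Delta_{ij}|$ for some $\Delta$ in the finite family
\[
\mathcal F=\{\Delta^0\}\cup\{C_0\Delta^H:H\in\HH\}.
\]

\medskip\noindent\textbf{Step 4 (closing the bound).}
Let $w_i$ be $\phi_i+\tau$ rounded up to a multiple of $1/n$. We check \eqref{nuclear} for the members of $\mathcal F$. For $\Delta^0$ it follows from $\|a\|\le\tau\le\|w\|$. A motif expression $Y$ with $U$ on an edge $\{p,p'\}$ factors as in \eqref{factor}. Hence
\begin{align*}
|\av_{ij}\sqrt{w_i}\,G_{ij}Y_{ij}|
&\le\|G\|_{\op}\av_x\big(\av_{ij}w_ia_i(x)^2b_j(x)^2\big)^{1/2}\\
&\le\|G\|_{\op}\big(\av_{i,j,x}w_i|U_{x_px_{p'}}|\big)^{1/2}.
\end{align*}
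The last average equals $\av_iw_i\phi_i$ or $(\av_iw_i)(\av_l\phi_l)$, and both are at most $\|w\|^2$. So \eqref{nuclear} holds with a constant $M$ that does not depend on $D$.

Apply \eqref{f1} once, and \eqref{f2} to each member of $\mathcal F$. The exceptional pairs contribute at most $\|w\|\sqrt{3/n}$. Using \eqref{weak} and $\mix{\Delta^0}\le C\tau$,
\[
\|w\|^2\le\av_{ij}w_i|U_{ij}|+2\tau\|w\|\le(1/4+C_0\theta)\|w\|^2+C\tau\|w\| .
\]
For $C_0\theta\le1/4$ this gives $\mix U=\|\phi\|\le\|w\|\le C\tau$.

Finally, $D-Q=U+E$. Telescoping and Lemma \ref{count}(a) give
\begin{equation}\label{stats}
\mix{S^H(D)-S^H(Q)}+\mix{\Delta^H}+\mix{\Upsilon^H}\le C\tau .
\end{equation}
With \eqref{gap}, this yields $\mix{Q-\Phi(Q)}\le\mix{Q-\Phi(D)}+\mix{\Phi(D)-\Phi(Q)}\le C\tau$. \qed

\subsection*{A.3 Proof of Theorem \ref{t2}}

Take a record whose matrix $Q$ satisfies $\mix{Q-\Phi(Q)}\le C\tau$, and use its rounded weights. Steps 1 and 2, and the definition of $W$, depend only on the record and the types. Put $P=\Phi(Q)$ and $r_i=\av_j|Q_{ij}-P_{ij}|$, so that $\|r\|\le C\tau$.

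\medskip\noindent\textbf{Step 1 (finitely many directions matter).}
For $a,a'\in\R^n$, let $S(a,a')$ be the vector of counts \eqref{motif} in which the edges at root $1$ carry $a$, those at root $2$ carry $a'$, and all others carry $Q$. Thus $S(Q)_{ij}=S(Q_i,Q_j)$. Define
\[
\Psi(u,a)_j=f\big(u,\omega_j,S(a,Q_j)\big).
\]
This is the vector of link probabilities of an agent with type $u$ and links $a$. Each count is a polynomial whose multilinear form is bounded by the product of the mean absolute values of its arguments. Hence, for $\|a\|\le3+\sup|f|$, every derivative of $\Psi$ is bounded as a multilinear map from $|\cdot|+\|\cdot\|$ to $\|\cdot\|_\infty$. Since $P_i=\Psi(\omega_i,Q_i)$, the same fact gives
\begin{equation}\label{approxfix}
\|\Psi(\omega_i,P_i)-P_i\|\le Cr_i .
\end{equation}

For a motif $H$, let $b(j,x)\in[0,1]$ be the product of all factors of $S^H(a,Q_j)$ other than those on edges at root $1$. For each neighbor $p$ of root $1$, define
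\[
(T_{H,p}h)(j,x_{-p})=\av_{x_p}b(j,x)h_{x_p},
\]
where $x_{-p}$ omits $x_p$ and the target space has the mean square norm. Let $T$ be the direct sum of these operators. Its Hilbert--Schmidt norm is at most $C$, and $\|T^*\psi\|_\infty\le C\|\psi\|$. By the chain rule and Cauchy--Schwarz, on the ball above,
\[
\|\partial_a\Psi(u,a)h\|\le C_2\|Th\| .
\]
Let $b_1,\dots,b_K$ be orthonormal right singular vectors of $T$ for the singular values above $1/(2C_2)$, and let $\Pi$ project on their span. The Hilbert--Schmidt bound gives $K\le K_0$. The bound on $T^*$ gives $\|b_l\|_\infty\le C$. Moreover,
\begin{equation}\label{half}
\|\partial_a\Psi(u,a)(\mathrm{Id}-\Pi)h\|\le\|h\|/2 .
\end{equation}

\medskip\noindent\textbf{Step 2 (coordinates).}
Let $u\in\R^d$ and $z\in\R^K$ with $|z|<2$. By \eqref{half}, the map
\[
a\mapsto\Psi\Big(u,\ \sum_lz_lb_l+(\mathrm{Id}-\Pi)a\Big)
\]
is a $1/2$-contraction of the ball $\|a\|\le\sup|f|$. Call its fixed point $\alpha(u,z)$. For $u\in[0,1]^d$ it has entries in $[0,1]$.

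The operator $\mathrm{Id}-\partial_a\Psi(\mathrm{Id}-\Pi)$ has an inverse of norm at most $2$. The implicit function theorem and repeated differentiation therefore bound each derivative of $\alpha$ in $\|\cdot\|$. Substituting into the fixed point equation bounds it in $\|\cdot\|_\infty$ too.

Set $\zeta_i=(\langle P_i,b_l\rangle)_{l\le K}$, $t_i=(\omega_i,\zeta_i)$ and $\alpha_i=\alpha(t_i)$. Then $|\zeta_i|\le1$. By \eqref{approxfix} and the contraction property,
\begin{equation}\label{alpha}
\|P_i-\alpha_i\|\le Cr_i,\qquad\av_j|Q_{ij}-(\alpha_i)_j|\le Cr_i .
\end{equation}

\medskip\noindent\textbf{Step 3 (part (i)).}
For $t=(u,z)$ and $t'=(u',z')$, put
\[
W(t,t')=f\big(u,u',S(\alpha(t),\alpha(t'))\big).
\]
This function is symmetric and has the stated derivative bounds. By \eqref{alpha},
\begin{equation}\label{WP}
|W_{ij}-P_{ij}|\le C(r_i+r_j),
\end{equation}
so $\mix{W-Q}\le C\tau$. Apply Lemma \ref{conc}(a), with a union bound over records, to $W$ and to the entrywise maximum and minimum $Q\vee W$ and $Q\wedge W$. Since
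\[
|D^Q-D^W|=|Q-W|+E^{Q\vee W}-E^{Q\wedge W}
\]
entrywise, we obtain $\mix{D^Q-D^W}\le C\tau$. Theorem \ref{t1} now gives (i).

\medskip\noindent\textbf{Step 4 (part (ii)).}
The function
\[
(u,u',x,v)\mapsto\inf_{s\in[0,1]^\HH}\Big(\int_0^1\partial_uf\big(u'+t(u-u'),v,s\big)x\,dt\Big)^2
\]
is continuous on the compact set where $u,u',v\in[0,1]^d$ and $|x|=1$. Its average over $v=\omega_1,\dots,\omega_n$ thus obeys a uniform law of large numbers. Take $x=(u-u')/|u-u'|$ and use Assumption \ref{a2}. With probability tending to one, for all records,
\begin{equation}\label{reveal}
\|\Psi(u,a)-\Psi(u',a)\|\ge c|u-u'|\qquad(u,u'\in[0,1]^d,\ a\in[0,1]^n).
\end{equation}
Apply this with $(u,u',a)=(\omega_i,\omega_j,P_i)$. By \eqref{approxfix} and the Lipschitz continuity of $\Psi$,
\begin{equation}\label{types}
|\omega_i-\omega_j|\le C\big(\|P_i-P_j\|+r_i+r_j\big).
\end{equation}
Together with \eqref{WP}, this proves (ii). \qed

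\subsection*{A.4 Accuracy of the network controls}

\begin{lemma}\label{sieve}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $\ell$ be smooth on $\R^d\times\R^\HH$. With probability tending to one, for all weights and every stable $D$ there is $\ell^*\in V$ with
\[
\|\ell^*\|_\infty\le C,\qquad\av_i\big(\ell^*_i-\ell(\omega_i,s_i)\big)^2\le Cn^{-13/24}\log n .
\]
\end{lemma}

\begin{proof}
Work on the events of A.2 and A.3, with the notation used there. For $t=(u,z)$ put $\bar\ell(t)=\ell(u,\av_jS(\alpha(t),Q_j))$. This function has uniformly bounded derivatives. By \eqref{stats} and \eqref{alpha}, $\av_i(\bar\ell(t_i)-\ell(\omega_i,s_i))^2\le C\tau^2$. It suffices to approximate $\bar\ell(t_i)$.

\medskip\noindent\textbf{Step 1 (eigenvalues).}
Since $D_i-\alpha_i=U_i+E_i+(Q_i-\alpha_i)$, every $c\in\R^n$ satisfies
\begin{equation}\label{test}
\av_i\langle D_i-\alpha_i,c\rangle^2\le C\tau^2\|c\|_\infty^2 .
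\end{equation}
Let $\Gamma^\circ_{ij}=\langle\alpha_i,\alpha_j\rangle$. Then $\Gamma_{ij}-\Gamma^\circ_{ij}=\langle D_i-\alpha_i,D_j\rangle+\langle\alpha_i,D_j-\alpha_j\rangle$. So \eqref{test} gives $\|\Gamma-\Gamma^\circ\|_2\le C\tau$, and hence $\|\exp[\Gamma]-\exp[\Gamma^\circ]\|_2\le C\tau$.

The entries of $\Gamma^\circ$ and $\exp[\Gamma^\circ]$ are uniformly smooth in $t_i$, which has bounded dimension. For $J\ge n^{1/10}$, a piecewise Taylor expansion in $t_i$ of high enough fixed order approximates each matrix entrywise within $\tau$ by a matrix of rank at most $J/2$. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of either of the positive semidefinite matrices $\Gamma/n$ and $\exp[\Gamma]/n$. The Eckart--Young theorem gives $\sum_{l>J/2}\mu_l^2\le C\tau^2$, so
\begin{equation}\label{eig}
\mu_{J+1}\le C\tau J^{-1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2 (groups are small).}
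Put $h=n^{-1/(120(d+K_0+2))}$. Let $\mathcal N$ be an $h$-net of $\mathcal T$ with at most $Ch^{-d-K}$ points. Let $\Pi_1$ project on the leading $J_1$ eigenvectors of $\Gamma$, so that $z_i=\Pi_1D_i$. Then
\[
\|z_i-\Pi_1\alpha_i\|\le\|\Pi_1E_i\|+\sqrt{\phi_i}+C\sqrt{r_i},\qquad\av_i\|\Pi_1E_i\|^2\le J_1\tau^2 .
\]
By Markov's inequality, the left side exceeds $h$ for at most $C(J_1h^{-2}+h^{-4})\log^2n\le N/2$ agents. Every other $z_i$ is within $Ch$ of $\Pi_1\alpha(t)$ for some $t\in\mathcal N$, and $|\mathcal N|\le N/2$. So $N$ balls of radius $Ch$ cover all the $z_i$.

If some $z_i$ were farther than $2Ch$ from all the greedy centers, then it and the centers would be $N+1$ points at mutual distances above $2Ch$. This contradicts the covering. Thus, with a larger constant, $\|z_i-z_j\|\le Ch$ within each group.

\medskip\noindent\textbf{Step 3 (members of a group have nearby positions).}
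Because $D$ is symmetric and $\Gamma=D^2/n$,
\[
\av_i\langle D_i-z_i,c\rangle^2=\av_i\langle D_i,(\mathrm{Id}-\Pi_1)c\rangle^2\le\mu_{J_1+1}\|c\|^2 .
\]
With \eqref{test} and \eqref{eig}, this gives $\av_i\langle z_i-\alpha_i,\alpha(t)\rangle^2\le C\tau n^{-1/20}$ for each $t\in\mathcal T$. Call agent $i$ \emph{regular} if $r_i\le h$ and $|\langle z_i-\alpha_i,\alpha(t)\rangle|\le h$ for all $t\in\mathcal N$. The fraction of agents that are not regular is at most
\begin{equation}\label{irregular}
Ch^{-d-K-2}\tau n^{-1/20}\le Cn^{-13/24}\log n .
\end{equation}
For regular $i$ and $j$ in one group, $|\langle\alpha_i-\alpha_j,\alpha(t)\rangle|\le Ch$ for all $t\in\mathcal N$, and hence for all $t\in\mathcal T$. Taking $t=t_i$ and $t=t_j$ and subtracting gives $\|\alpha_i-\alpha_j\|^2\le Ch$. By \eqref{alpha}, \eqref{types} and $|\zeta_i-\zeta_j|\le\|P_i-P_j\|$, we get $|t_i-t_j|\le C\sqrt h$.

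\medskip\noindent\textbf{Step 4 (a polynomial in the links).}
Fix a group with a regular member $o$. Let $A=\partial_u\alpha(t_o)$, an $n\times d$ matrix with bounded entries. Differentiating the fixed point equation gives
\[
\big(\mathrm{Id}-\partial_a\Psi(\mathrm{Id}-\Pi)\big)A=\partial_u\Psi ,
\]
where the derivatives of $\Psi$ are taken at $\omega_o$ and at a vector within $Ch$ of $P_o$. Inequality \eqref{reveal} gives $\|\partial_u\Psi(u,P_o)x\|\ge c|x|$ for interior $u$, and by continuity on the whole cube. With \eqref{half} and $h\to0$, it follows that $\|Ax\|\ge c|x|$ for a smaller $c>0$.

Let $c_1,\dots,c_{d+K}$ be the columns of $A$ followed by $b_1,\dots,b_K$. Define
\[
\Theta(u,z)=\big(\langle c_1,\alpha(u,z)\rangle,\dots,\langle c_d,\alpha(u,z)\rangle,\ z\big).
\]
Its Jacobian at $t_o$ is block triangular, with diagonal blocks $A'A/n$ and the identity. By the inverse function theorem, $\Theta$ is invertible near $t_o$. The radius of invertibility and the derivative bounds of the inverse do not depend on $n$.

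Let $\pi$ be the Taylor polynomial of $\bar\ell\circ\Theta^{-1}$ at $\Theta(t_o)$, of a fixed degree $p$ with $h^{p/2}\le1/n$. Its coefficients are bounded. By Step 3, $|\bar\ell(t_i)-\pi(\Theta(t_i))|\le C/n$ for the regular members of the group. Also, $\Theta(t_i)$ is within $Cr_i$ of $(\langle c_l,\alpha_i\rangle)_l$. For every agent define
\[
x_i=\pi\big(\langle c_1,D_i\rangle,\dots,\langle c_{d+K},D_i\rangle\big).
\]
Then \eqref{test} gives
\begin{equation}\label{local}
\av_i\one\{i\text{ is a regular member of the group}\}\big(x_i-\bar\ell(t_i)\big)^2\le C\tau^2 .
\end{equation}

\medskip\noindent\textbf{Step 5 (projection).}
Let $\varphi(a)=(a^{\otimes j}/\sqrt{j!})_{j\ge0}$, so that $\langle\varphi(a),\varphi(a')\rangle=e^{\langle a,a'\rangle}$. Define the operator $\mathcal S$ by $(\mathcal S\psi)_i=\langle\varphi(D_i),\psi\rangle$. Then $\mathcal S\mathcal S^*=\exp[\Gamma]/n$. Since $\pi$ has fixed degree and bounded coefficients, $x=\mathcal S\psi$ for some $\psi$ with $\|\psi\|\le C$.

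Let $x'$ be the projection of $x$ on the leading $J_2$ eigenvectors of $\exp[\Gamma]$. By the singular value decomposition, $x'=\mathcal S\psi'$ for an orthogonal projection $\psi'$ of $\psi$. Therefore
\[
\|x'\|_\infty\le\sqrt e\,\|\psi\|\le C,\qquad\|x-x'\|^2\le\mu_{J_2+1}\|\psi\|^2\le C\tau J_2^{-1/2}.
\]
Let $\ell^*$ equal the corresponding $x'$ on each group with a regular member, and zero on the other groups. Then $\ell^*\in V$ and $\|\ell^*\|_\infty\le C$. By \eqref{irregular} and \eqref{local}, its mean squared error is at most
\[
CN\big(\tau^2+\tau J_2^{-1/2}\big)+Cn^{-13/24}\log n\le Cn^{-13/24}\log n .\qedhere
\]
\end{proof}

\subsection*{A.5 Proof of Theorem \ref{t3}}

Put $\kappa=n^{-13/48}$, and let $\tilde O_p$ denote $O_p$ up to a power of $\log n$. Note that $\dim V/n\le NJ_2/n\le C\kappa^2$. Write $\lambda_i=\lambda(\omega_i,s_i)$ and $e_i=y_i-F(\vartheta_i)$.

With probability tending to one, Lemma \ref{sieve} gives bounded approximations $\lambda^*$ and $m^*$, the latter column by column. They lie in $V_M$ and are within $\tilde O_p(\kappa)$ of $\lambda$ and $m$. We take the closest such approximations, which are $\mathcal G$-measurable. All fitted indices are $O(\log\log n)$, so $F'\ge(\log n)^{-C}$ on their range.

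\medskip\noindent\textbf{Step 1 (the index).}
Let $\vartheta^*=X\beta+\lambda^*$, which is feasible in the logit problem. Optimality and strong concavity of the log likelihood give
\[
(\log n)^{-C}\|\hat\vartheta-\vartheta^*\|^2\le\langle y-F(\vartheta^*),\hat\vartheta-\vartheta^*\rangle\le\big(\|\Pi_{X,V}e\|+\|\lambda^*-\lambda\|\big)\|\hat\vartheta-\vartheta^*\| .
\]
Here $\Pi_{X,V}$ projects on the span of $V$ and the columns of $X$. Given $X$ and $\mathcal G$, the $e_i$ are independent, centered and bounded. So $\E\|\Pi_{X,V}e\|^2\le C\kappa^2$, and
\[
\|\hat\vartheta-\vartheta^*\|+\|\hat\vartheta-\vartheta\|=\tilde O_p(\kappa).
\]
Projecting $\hat\vartheta-\vartheta^*$ on the orthogonal complement of $V$ gives $\hat\sigma|\tilde\beta-\beta|\le\|\hat\vartheta-\vartheta^*\|$. Since $13/48>1/4$, part (i) follows.

\medskip\noindent\textbf{Step 2 (the nuisance functions).}
Now impose Assumption \ref{a3}. Given $\mathcal G$, the pairs $(X_i,y_i)$ are independent and $V$ is fixed. Any vector $\xi$ with bounded entries that are independent and centered given $\mathcal G$ therefore satisfies
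\begin{equation}\label{proj}
\|\Pi_V\xi\|=O_p(\kappa).
\end{equation}
Apply this to the columns of $\xi_i=X_i-\E[X_i\mid\omega_i]$ in the identity
\[
(\av_i\xi_iX_i')(\tilde\beta-\beta)=\av_i\xi_i(\hat\vartheta_i-\vartheta^*_i)-\av_i\xi_i(\hat\lambda_i-\lambda^*_i).
\]
The matrix on the left converges to $\E\Var(X_i\mid\omega_i)$, and $\|\hat\lambda-\lambda^*\|\le2M_n$. Hence $|\tilde\beta-\beta|$ and $\|\hat\lambda-\lambda\|$ are $\tilde O_p(\kappa)$.

For each column of $X$, the first-order condition for least squares on the convex set $V_M$ gives
\[
\av_i\hat\nu_i(\hat m_i-m^*_i)^2\le\av_i\hat\nu_i(X_i-m^*_i)(\hat m_i-m^*_i).
\]
The vector with entries $\hat\nu_i(X_i-m_i^*)$ is within $\tilde O_p(\kappa)$ of the vector with entries $\nu_i(X_i-m_i)$. The latter is centered given $\mathcal G$, by the definition of $m$. So \eqref{proj} gives $\|\hat m-m\|=\tilde O_p(\kappa)$. It follows that $\hat I=I_n+\tilde O_p(\kappa)$.

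The matrix $I_n$ is bounded. Since $\nu_i\ge c$, it dominates $c\av_i\Var(X_i\mid\omega_i)$, which has a positive definite limit.

\medskip\noindent\textbf{Step 3 (expansion).}
For $\xi$ as in \eqref{proj},
\[
|\langle\xi,\hat\lambda-\lambda\rangle|\le\|\Pi_V\xi\|\,\|\hat\lambda-\lambda^*\|+|\langle\xi,\lambda^*-\lambda\rangle|=\tilde O_p(\kappa^2),
\]
because the last term has conditional variance at most $C\|\lambda^*-\lambda\|^2/n$. The same bound holds for $\hat m-m$. Taking $\xi=e$ gives
\[
\av_i(X_i-\hat m_i)e_i=\av_i(X_i-m_i)e_i+\tilde O_p(\kappa^2).
\]
Next expand $F$ to second order, and take $\xi_i=\nu_i(X_i-m_i)$:
\begin{align*}
\av_i(X_i-\hat m_i)\big(F(\hat\vartheta_i)-F(\vartheta_i)\big)
&=\av_i\nu_i(X_i-m_i)\big(X_i'(\tilde\beta-\beta)+\hat\lambda_i-\lambda_i\big)+\tilde O_p(\kappa^2)\\
&=I_n(\tilde\beta-\beta)+\tilde O_p(\kappa^2).
\end{align*}
Substituting both displays in the definition of $\hat\beta$ proves \eqref{linear}.

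Given $\mathcal G$, the vectors $(X_i-m_i)e_i$ are independent, bounded and centered, and their average variance is $I_n$. Lyapunov's theorem, applied conditionally, completes part (ii).

\medskip\noindent\textbf{Step 4 (efficiency).}
If $\lambda$ depends only on the type, so does $m$, and $I_n\to_pI$ by the law of large numbers. When the types are observed, $D$ carries no further information about $\beta$, by Assumption \ref{a3}. The score for $\beta$ is $X_ie_i$. The nuisance scores are the functions $a(\omega_i)e_i$ and the centered functions of $(X_i,\omega_i)$. The projection of $X_ie_i$ on their closed span is $m(\omega_i)e_i$. So the efficient score is $(X_i-m_i)e_i$, with variance $I$. By \eqref{linear}, $\hat\beta$ has the efficient influence function, and hence is regular and efficient (van der Vaart, 1998, Sections 25.3--25.4). \qed

\subsection*{A.6 Existence and proof of Proposition \ref{p1}}

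\emph{Existence.} Let the weights be functions of the types. Brouwer's theorem gives a probability matrix with $Q=\Phi(Q)$, chosen without reference to the shocks. Let $D$ be $D^Q$ with its diagonal set to zero. For $i\ne j$, the mean of $S^H(D)_{ij}$ is $S^H(Q)_{ij}+O(1/n)$. A link at $i$ or $j$ changes this count by $O(1/n)$, and any other link changes it by $O(1/n^2)$. McDiarmid's inequality and a union bound give
\[
\max_{i\ne j}|\Phi(D)_{ij}-Q_{ij}|=O_p\big(\sqrt{\log n/n}\big)=o_p(\tau).
\]
So $D$ is stable with probability tending to one.

\medskip\noindent\emph{Proof of Proposition \ref{p1}.}
In the first model, $\omega_i$ is uniform on $\{0,1\}$, and $X_i$ is binary with $\PP(X_i=1\mid\omega_i)=1/4+\omega_i/2$. Let $\beta=0$. On the unit interval and square, let
\[
\lambda(u)=u,\qquad f(u,v)=\tfrac14+\tfrac12\{uv+(1-u)(1-v)\},
\]
and extend both smoothly. Links are $D_{ij}=\one\{\eta_{ij}\le f(\omega_i,\omega_j)\}$. All four assumptions hold. The variables $X_i$ and $y_i$ are positively correlated, so $\PP(y_i=1\mid X_i)=F(\lambda_0+\beta_1X_i)$ for some $\lambda_0$ and some $\beta_1>0$.

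The second model has the game of Example \ref{ex2}, the same marginal law of $X_i$, slope $\beta_1$, and $\lambda\equiv\lambda_0$. The pair $(X_i,y_i)$ then has the same law in both models. Give each agent a label, drawn independently from the law that $\omega_i$ has given $(X_i,y_i)$ in the first model. Select the network of Example \ref{ex2} whose two communities are given by the labels. The labels are independent of the link shocks, so this network is exactly pairwise stable with probability tending to one. When it is not, select any other network. The labels, covariates and outcomes have the same joint law as the types, covariates and outcomes in the first model. The two laws of $(y,X,D)$ therefore differ by $o(1)$ in total variation. \qed

\end{document}
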